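\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\po}{\mathfrak{po}}
\newcommand{\sll}{\mathfrak{sl}_2}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\be}{\mathbf e}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\gr}{gr}
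\DeclareMathOperator{\tg}{tg}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\res}{res}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Eu}{\mathrm{Eu}}

\title{Uniqueness of deformed double current algebras\\ and Kleinian singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be a nontrivial finite subgroup of $SL_2(\C)$. We prove that a filtered deformation of the enveloping algebra of $\Gamma$-invariant Hamiltonians on the plane either comes from a deformation of the Lie algebra or is a deformed double current algebra. We classify the algebras of the second kind up to filtered isomorphism. For every $\Gamma$ they have exactly two essential parameters and a triality symmetry.
\end{abstract}

\tableofcontents

\section{Introduction}

The spherical symplectic reflection algebras of the groups $S_n\ltimes\Gamma^n$, where $\Gamma\subset SL_2(\C)$ is finite, depend polynomially on $n$. Replacing $n$ by a complex number $\nu$ gives the deformed double current algebra (DDCA) $\cD_{t,k,c,\nu}(\Gamma)$ of Etingof, Kalinov and Rains \cite{EKR}, the $\mathfrak{gl}_1$ member of a family of algebras studied by Guay \cite{Gu}. It deforms the enveloping algebra of the Lie algebra $\po^\Gamma$ of invariant polynomial Hamiltonians on $\C^2$. For $\Gamma=1$ and $\Gamma=\mathbb Z/2$ it is shown in \cite{EKR}, by a Gr\"obner basis computation, that this family accounts for all filtered deformations which leave a certain part of the relations unchanged. Larger groups were out of reach of that method.

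The purpose of this paper is to prove a uniqueness theorem for every $\Gamma\ne1$, with no restriction on the relations and no use of a computer. We give the central element $1\in\po^\Gamma$ a numerical value. We call a deformation \emph{linear} if it is a central quotient of the enveloping algebra of a filtered deformation of $\po^\Gamma$. Put
\begin{equation}\label{params}
\begin{gathered}
s_1=t^2+tk+k^2,\qquad s_3=tk(t+k),\\
s_2=\sum_{\gamma\in\Gamma\setminus1}\frac{(t+2c_\gamma)(t+2c_{\gamma^{-1}})}{2-\Tr\gamma}+2|\Gamma|\,k(t+k)\,\nu .
\end{gathered}
\end{equation}
Our main result, Theorem \ref{main}, says that \emph{the nonlinear filtered deformations are exactly the algebras $\cD_{t,k,c,\nu}(\Gamma)$ with $s_3\ne0$, and that two of them are isomorphic as filtered algebras if and only if their triples $(s_1,s_2,s_3)$ differ by a rescaling with weights $2,2,3$.} In particular, all the parameters $c_\gamma$ can be absorbed into $\nu$, and the DDCA is symmetric under permutations of $t,k,-t-k$.

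Linear deformations cannot be omitted from the statement, since some of them are not DDCA (Remark \ref{exotic}). We do not classify them, nor do we give short defining relations for general $\Gamma$.

Let us describe related work. For $\Gamma=\mathbb Z/2$ the loss of a parameter and the triality are in \cite[Section 5.2]{EKR}; see also \cite{GA}. For cyclic $\Gamma$ both are visible in the shifted Yangian presentations of Kodera and Nakajima \cite{KN} and of Gaiotto and Oh \cite{GO}. We know of no earlier uniqueness theorem for $|\Gamma|>2$, and of no earlier result on triality or loss of parameters in types D and E. For $\Gamma=1$, the DDCA of $\mathfrak{gl}_m$ are treated in \cite{Ka,GRZ}, and Costello \cite{Co} proved uniqueness for deformations defined uniformly over the superalgebras $\mathfrak{gl}_{m+r|r}$. In finite rank, Losev \cite{L2} proved that all filtered quantizations are spherical symplectic reflection algebras. There no parameter is lost.

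We compute the relevant Lie algebra cohomology by localizing on configuration spaces. This idea goes back to Gelfand and Fuks \cite{Fu}, and has algebraic versions in \cite{ES,HK}. It turns out that there is only one nonlinear infinitesimal deformation $\bar\kappa$. Once it is switched on, every other class, with two exceptions, becomes either trivial or obstructed.

Section 2 fixes notation and recalls the results we use.

Section 3 computes the cohomology and the bracket with $\bar\kappa$.

Section 4 finds the cohomology class of the DDCA.

Section 5 proves the classification and deduces triality.

\section{Preliminaries and notation}

\subsection{General notation}

Let $V=\C^2$ have coordinates $q,p$, and let $\po=\C[V]$ with $\{p,q\}=1$. Write $\xi_f=\{f,\cdot\}$. Throughout, $\Gamma\neq1$. Set $\g=\po^\Gamma$, graded by polynomial degree. As a Lie algebra $\g=\C\oplus\fa$, where $\fa=\bigoplus_{i\ge2}\fa_i$. So giving $1\in\g$ any numerical value turns $U(\g)$ into $U(\fa)$. Let $P=S\fa$, a graded Poisson algebra with bracket of degree $-2$.

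We write $\partial$ and $\delta$ for the Chevalley--Eilenberg differentials, and omit trivial coefficients. The space $H^1(\g)=(\g/\{\g,\g\})^*$ is finite dimensional \cite{AL}. A homogeneous $j$-cochain has \emph{order} $d$ if it lowers degree by $2(j-1)+d$. Cochains of $\fa$ with values in $P$ are polyvector fields, so they have a wedge product and a Schouten bracket $[\,,]$. Both descend to cohomology. The order is preserved by $\delta$ and is additive under the bracket.

Let $G_m=S_m\ltimes\Gamma^m$ and $M_m=\C[V^m]$. We identify $S^m\g$ with $M_m^{G_m}$ by $f^m\mapsto f(x_1)\cdots f(x_m)$, where $x_i\in V$. The projection $S^m\g\to S^m\fa$ kills the symmetrization of any function which is independent of one of the $x_i$. A bar over a cochain of $\g$ denotes its restriction to $\fa$ followed by this projection. Every class in $H^*(\fa,S^m\fa)$ arises in this way.

The algebra map $P\to M_n^{G_n}$, $f\mapsto\tilde f=\sum_if(x_i)$, is onto, and is bijective in degrees $\le n$.

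\subsection{The deformed double current algebra}

Let $s\in G_n$ be a symplectic reflection. Put $c(s)=k$ if $s$ is conjugate to a transposition, and $c(s)=c_\gamma$ if $s$ is an element $\gamma$ of one factor $\Gamma$. Here $c_\gamma$ is a class function on $\Gamma\setminus1$. The algebra $H_{t,k,c}(n)$ is generated by $G_n$ and the linear functions on $V^n$, subject to the smash product relations and
$$
[u,v]=t\{u,v\}-2\sum_sc(s)\{u,v\}_s\,s .
$$
Here $\{u,v\}_s$ is the bracket of the projections of $u,v$ to the image of $1-s$. These are the parameters of \cite{EKR}. Let $\be$ be the symmetrizer of $G_n$ and $\cB_{t,k,c}(n)=\be H_{t,k,c}(n)\be$. By \cite[Theorems 1.3, 1.6]{EG}, symmetrization of words gives a linear isomorphism $\sigma:M_n^{G_n}\to\cB_{t,k,c}(n)$, and $\cB_{0,k,c}(n)$ is commutative.

The commutators of the elements $\sigma(\tilde f)$, $f\in\fa$, are linear combinations of symmetrized monomials in these elements, with coefficients polynomial in $t,k,c,n$ (Appendix A). The algebra $\cD_{t,k,c,\nu}=\cD_{t,k,c,\nu}(\Gamma)$ has generators $\sigma_f$, linear in $f\in\fa$, and the same relations with $n$ replaced by $\nu\in\C$. By interpolation, the symmetrized monomials form a basis. For transcendental $\nu$ this is the ultraproduct of \cite[Section 5.1]{EKR}. For $\nu=n$ it maps onto $\cB_{t,k,c}(n)$.

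We will use one result on finite rank. Let $W$ be the Weyl group attached to $\Gamma$ by the McKay correspondence, and let $N_i$ be the nontrivial irreducible representations of $\Gamma$. Define a weight $\lambda$ by $(\lambda,\alpha_i)=\Tr_{N_i}(1-2\sum_{\gamma\ne1}c_\gamma\gamma)$.

\begin{thm}[{\cite[Section 6]{L1}, \cite[Theorem 3.4, Section 3.6]{L2}}]\label{losev}
Up to a filtered isomorphism which is the identity on the associated graded algebra, $\cB_{1,k,c}(n)$ is unchanged by the action of $W$ on $\lambda$ and by $k\mapsto-1-k$.
\end{thm}

We have $(\lambda,\alpha_i)=-\Tr_{N_i}\sum_{\gamma\ne1}(1+2c_\gamma)\gamma$, and the affine Cartan matrix acts on class functions as multiplication by $2-\Tr\gamma$. Hence $(\lambda,\lambda)=|\Gamma|\,\mathsf N(c)$, where
$$
\mathsf N(c)=\sum_{\gamma\ne1}\frac{(1+2c_\gamma)(1+2c_{\gamma^{-1}})}{2-\Tr\gamma}.
$$
We put $\beta=\mathsf N(0)$.

\subsection{Filtered deformations}

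\begin{defn}
A \emph{filtered deformation} of $U(\fa)$ is an algebra $\cA=\bigcup_{i\ge0}F_i$ with $[F_i,F_j]\subset F_{i+j-2}$, together with an isomorphism of graded Poisson algebras $\gr\cA\cong P$. An \emph{equivalence} is a filtered isomorphism inducing the identity on $P$. A \emph{lift} is a filtered linear map $T:\fa\to\cA$ inducing the inclusion $\fa\subset P$. We call $\cA$ \emph{linear} if $\C+T(\fa)$ is closed under commutators for some lift $T$.
\end{defn}

This is the notion of deformation used in the last remark of \cite[Section 5.2]{EKR}. A linear deformation is the enveloping algebra of the Lie algebra $\C+T(\fa)$, with its central element set to $1$. For $t\ne0$ we regard $\cD_{t,k,c,\nu}$ as a filtered deformation by means of the lift $T_f=\sigma_f/t$.

Extend a lift by symmetrization to a linear isomorphism $T:P\to\cA$, and define $\phi:\Lambda^2\fa\to P$ by $[T_f,T_g]=T(\phi(f,g))$. This cochain determines $\cA$ up to equivalence. Let $\phi_{d,m}$ be its component of order $d$ with values in $S^m\fa$. We give such a component the \emph{bidegree} $(d,m-1)$, which is additive under the Schouten bracket. The only component with $d\le0$ is the bracket $\phi_{0,1}$ of $\fa$, and $\delta=\pm[\phi_{0,1},\cdot\,]$.

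Any word in the $T_f$ can be written as a combination of symmetrized monomials by repeatedly using the relations. Each use of $\phi_{d,m}$ lowers the degree by $d+2$ and changes the length by $m-2$. This gives two rules.

\begin{itemize}
\item[(J)] The Jacobi identity has the form $\frac12[\phi,\phi]+\sum_{n\ge3}J_n(\phi,\dots,\phi)=0$. Here $J_n$ is multilinear, and adds $(n-2)(2,-1)$ to the sum of the bidegrees of its arguments.
\item[(C)] Let $b:\fa\to P$ have components of positive order. Passing to the lift $f\mapsto T(f+b(f))$ adds to $\phi$ the term $\pm[\phi,b]$, and terms multilinear in $n\ge1$ copies of $\phi$ and $l\ge1$ copies of $b$, with $n+l\ge3$. Such a term adds $(n-1)(2,-1)$ to the sum of the bidegrees.
\end{itemize}

Successive changes of lift whose orders tend to infinity converge, since only finitely many of them affect a given $T_f$.

\subsection{The Lie algebra $\po$}

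Let $\fn\subset\po$ be spanned by the monomials of degree $\ge3$. The stabilizer of the origin in $\po$ is $\fb=\C\oplus(\sll\ltimes\fn)$. Write $V_i$ for the simple $\sll$-module of highest weight $i$. The minimal presentation of $\fn$ found in \cite{HP}, and proved by hand in \cite[Appendix B]{EKR}, says that
$$
H_1(\fn)=V_3,\qquad H_2(\fn)=V_0\oplus V_1\oplus V_2\oplus V_7 .
$$
Let $H_c^*(\fb,V_1)$ be the direct limit of the cohomology of the truncations of $\fb$. Since $\C\oplus\sll$ is reductive, the Hochschild--Serre theorem gives
\begin{equation}\label{localH}
H^2(\fb)=\C,\qquad H^0_c(\fb,V_1)=H^1_c(\fb,V_1)=0,\qquad H^2_c(\fb,V_1)=\C .
\end{equation}

We need two cocycles of $\po$ with values in $\po$. The first is the derivation $E=1-\frac12\Eu$, where $\Eu$ is the Euler field. The second is the order $4$ term of the Moyal commutator,
$$
\mu(f,g)=\tfrac1{24}(f_{ppp}g_{qqq}-3f_{ppq}g_{pqq}+3f_{pqq}g_{ppq}-f_{qqq}g_{ppp}).
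$$
The chains $z_0=p^3\wedge q^3-3\,p^2q\wedge pq^2$ and $z_1=5\,p^3\wedge q^4-12\,p^2q\wedge pq^3$ are cycles of $\fn$, and
\begin{equation}\label{cycles}
\mu(z_0)=3,\qquad\mu(z_1)=48q .
\end{equation}

\section{Cohomology of $\po^\Gamma$}

\subsection{Stabilizers of points}

Let $Y_m\subset V^m$ be the complement of the subspaces $x_i=0$ and $x_i=\gamma x_j$ ($i\ne j$). For $y=(x_1,\dots,x_m)\in Y_m$, elements of $\g$ have arbitrary jets at the points $x_i$. So the vector fields $\xi_f$ span the tangent space to $Y_m$ at $y$. The stabilizer of $y$ is
$$
\g_y=\{f\in\g:\ df(x_i)=0\text{ for all }i\}.
$$

We compute its cohomology by adding one point at a time. Put $x=x_m$, $A=\g_{(x_1,\dots,x_{m-1})}$ and $B=\g_y$. These are Poisson subalgebras of finite codimension in $\g$. Thus $A$ is a finitely generated algebra and $\C[V]$ is a finite $A$-module. Let $I\subset A$ be the maximal ideal of $x$. Then $B=\C\oplus I^2$, and in coordinates centered at $x$ the Lie algebras $B/I^N$ are the truncations of $\fb$. Let $L=(A/B)^*\cong V_1$ be the cotangent space at $x$.

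Our cochains are not assumed to be continuous. The next lemma makes up for this.

\begin{lemma}\label{AR}
\textbf{a)} $\{A,I^{2n}\}\subset\{I^n,I^n\}$.

\textbf{b)} There is an element $b\in B$, acting invertibly on $L$, with the following property. For every $n\ge2$ there is $N$ such that $b\cdot(b\cdot z)\in\partial\Lambda^3I^n$ for all cycles $z\in\Lambda^2I^N$.
\end{lemma}

\begin{proof}
Part a) follows from the identity
\begin{equation}\label{leib}
\{a,fg\}=\{af,g\}+\{ag,f\}.
\end{equation}

For b), define $\theta:\Lambda^2A\to\Omega^1(V)$ by $\theta(f\wedge g)=f\,dg-g\,df$. Then $d\theta(z)=2(\partial z)\,dp\wedge dq$, so $z$ is a cycle if and only if $\theta(z)$ is closed. Put $D(f,g,h)=\sum_{\rm cyc}h\{f,g\}$. In dimension two we have $\sum_{\rm cyc}\{f,g\}dh=0$, and therefore
\begin{equation}\label{thetaD}
\theta(\partial(f\wedge g\wedge h))=-dD(f,g,h).
\end{equation}

\emph{Step 1. There is $n'\ge n$ such that $b\cdot z\in\partial\Lambda^3I^n$ whenever $b\in B$, $z\in\Lambda^2I^{n'}$ and $\theta(z)=0$.} Consider
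$$
\Theta:\Lambda^3A\to M=\Omega^1(V)\otimes\C[V],\qquad\Theta(f\wedge g\wedge h)=\sum_{\rm cyc}\theta(f\wedge g)\otimes h .
$$
The boundary of a $3$-chain depends only on its image under $\Theta$. The Noetherian ring $R=(A^{\otimes3})^{S_3}$ is spanned by the elements $a^{\otimes3}$. Let $a^{\otimes 3}$ act on $M$ as $a^2\otimes a$. Then $\Theta$ is a map of finite $R$-modules.

Let $J\subset R$ be the ideal generated by the $a^{\otimes3}$ with $a\in I$. The common zeros of the functions $a^2\otimes a$, $a\in I$, are the pairs of points one of which is $x$. So $J\cdot(A\otimes A)$ contains a power of $I\otimes I$. Since $\theta(z)=0$, we have $\Theta(b\wedge z)\in(I\otimes I)^{n'-1}M$. By the Artin--Rees lemma, for large $n'$ this element lies in $J^n\Theta(\Lambda^3A)\subset\Theta(\Lambda^3I^n)$. As $\partial(b\wedge z)=b\cdot z$, Step 1 follows.

\emph{Step 2.} Choose $f_0,g_0\in A$ such that $h_0=\{f_0,g_0\}$ is nonzero at $x$. We have $a^3h_0=D(af_0,ag_0,a)$. Hence $h_0I^{3n'}\subset D(\Lambda^3I^{n'})$. Take $b=h_0^2b_0$, where $b_0\in I^2$ has nondegenerate Hessian at $x$, and take $N=3n'$.

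For a cycle $z=\sum f_i\wedge g_i\in\Lambda^2I^N$, Cartan's formula gives
$$
\theta(b\cdot z)=d\sum(f_i\{b,g_i\}-g_i\{b,f_i\}),
$$
and the sum lies in $h_0I^N$. By \eqref{thetaD} there is $u\in\Lambda^3I^{n'}$ with $\theta(b\cdot z-\partial u)=0$. Now apply Step 1 to $b\cdot z-\partial u$, and note that $b\cdot\partial u=\partial(b\cdot u)$.
\end{proof}

Let $\eta\in H^2(B,L)$ be the class of the cocycle $(f,g)\mapsto d\mu(f,g)|_x$.

\begin{lemma}\label{coeffL}
We have $H^0(B,L)=H^1(B,L)=0$ and $H^2(B,L)=\C\eta\ne0$. If $\tau\in H^1(B)$ is nonzero on every $I^N$, then $\tau\wedge\eta\ne0$.
\end{lemma}

\begin{proof}
Take the direct limit of the Hochschild--Serre spectral sequences of the Lie ideals $I^N\subset B$, $N\ge3$, with coefficients in $L$. By Lemma \ref{AR}a), $B$ acts trivially on $H=\varinjlim H^1(I^N)$. So
$$
E_2^{i,0}=H^i_c(\fb,V_1),\qquad E_2^{i,1}=H^i_c(\fb,V_1)\otimes H .
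$$
By Lemma \ref{AR}b), $E_2^{0,2}=\varinjlim\Hom_B(H_2(I^N),L)=0$. The first assertion now follows from \eqref{localH} and \eqref{cycles}. The class $\tau\wedge\eta$ has nonzero image $\pm\eta\otimes\tau$ in $E_2^{2,1}$. It could only be killed from $E_2^{0,2}$.
\end{proof}

Define cochains $\ev_x(f)=f(x)$, $\mu_x(z)=\mu(z)(x)$ and $j_x(z)=\int_0^x\theta(z)$, the integral being taken along a segment.

\begin{prop}\label{stab}
The restriction $H^i(A)\to H^i(B)$ is injective for $i\le3$, and
$$
H^1(B)=H^1(A)\oplus\C\,\ev_x,\qquad H^2(B)=H^2(A)\oplus(H^1(A)\wedge\ev_x)\oplus\C j_x\oplus\C\mu_x .
$$
\end{prop}

\begin{proof}
Use the multiplicative spectral sequence of the subalgebra $B\subset A$,
\begin{equation}\label{subalg}
E_1^{i,j}=H^j(B,\Lambda^iL)\Rightarrow H^{i+j}(A),\qquad i=0,1,2 .
\end{equation}
By Lemma \ref{coeffL}, $E_1^{1,0}=E_1^{1,1}=0$ and $E_1^{1,2}=\C\eta$. Since $\mu$ is a cocycle with values in $\g$, we have $d_1\mu_x=\pm\eta$.

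Let $o(f,g)=\{f,g\}(x)$, a basis of the trivial module $\Lambda^2L$. On $A$ we have $\delta\,\ev_x=-o$. So $d_2\ev_x=-o$, which gives the formula for $H^1(B)$. It follows that $d_2(\tau\wedge\ev_x)=\pm\tau\wedge o$ for $\tau\in H^1(A)$. Finally, $D$ vanishes at the origin because $\Gamma\ne1$, so \eqref{thetaD} gives $\delta j_x=\ev_x\wedge o$ on $A$. Thus $j_x$ is a cocycle of $B$ and $d_2j_x=\ev_x\wedge o$. Hence all the terms with $i>0$ and $i+j\le3$ are killed, by exactly the classes listed.
\end{proof}

\subsection{Configuration spaces}

Choose a finite cover of $Y=Y_m$ by affine open cones. Let $\HH^*$ be the cohomology of the double complex of \v Cech cochains with values in $C^*(\g,\cO)$. It does not depend on the cover. Evaluation at $y\in Y$ gives maps $\HH^i\to H^i(\g_y)$. We write $E_l$ and $\mu_l$ for the cocycles $E$ and $\mu$ evaluated at the variable point $x_l$. They take values in $M_m$, and restrict to $\ev_{x_l}$ and $\mu_{x_l}$ on $\g_y$.

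\begin{lemma}\label{inj}
The map $\HH^i\to H^i(\g_y)$ is injective for $i\le2$.
\end{lemma}

\begin{proof}
Let $U\subset Y$ be affine open and $R=\cO(U)$. The kernel $\cK$ of the surjection from $R\otimes\g$ to the vector fields on $U$ is a Lie algebra over $R$. It is projective as an $R$-module and has fibers $\g_y$. Put $\cH^j(U)=H^j(\Hom_R(\Lambda^*\cK,R))$. These modules carry flat connections. The Hochschild--Serre filtration of the Lie algebroid $R\otimes\g$ (see \cite[Chapter 7]{Ma}) gives a spectral sequence converging to $\HH^*$, in which $E_2^{i,j}$ is the \v Cech--de Rham cohomology of $Y$ with coefficients in $\cH^j$.

We claim that $H_1(\cK)$ is a finite $R$-module. Let $\cI\subset R\otimes\g$ be the ideal of functions vanishing at $x_1,\dots,x_m$. Then $\cI^2\subset\cK$, and \eqref{leib} gives $\{R\otimes\g,\cI^4\}\subset\{\cK,\cK\}$. So $(R\otimes\{\g,\g\})/\{\cK,\cK\}$ is a quotient of the finite module $\Lambda^2_R((R\otimes\g)/\cI^4)$. The claim follows, since $H_1(\g)$ is finite dimensional.

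The cocycles from $H^1(\g)$ and $E_1,\dots,E_m$ define a map from $H_1(\cK)$ to a free module. By Proposition \ref{stab} it is bijective on every fiber, hence bijective. So $\cH^1$ is a trivial flat bundle, as is $\cH^0$. Now $Y$ is the complement of subspaces of real codimension $4$, so $H^1(Y,\C)=H^2(Y,\C)=0$. Therefore $\HH^i$ embeds into the flat sections of $\cH^i$ for $i\le2$.

For $i\le1$ such a section is determined by its value at $y$. As $H_0(\cK)$ and $H_1(\cK)$ are free, $\cH^2(U)=\Hom_R(H_2(\cK),R)$. The image of a flat section is a $\g$-stable ideal of $R$, hence is $0$ or $R$. So a flat section whose class at $y$ is zero vanishes near $y$, and then on all of $Y$.
\end{proof}

\begin{lemma}\label{surj}
The space $\HH^1$ is spanned by $H^1(\g)$ and the $E_l$. In positive order, $\HH^2$ is spanned by $H^2(\g)$, the $H^1(\g)\wedge E_l$ and the $\mu_l$.
\end{lemma}

\begin{proof}
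The first statement follows from Proposition \ref{stab} and Lemma \ref{inj}. For the second, Proposition \ref{stab} shows that $H^2(\g_y)$ is spanned by the restrictions of the listed classes, of the $E_l\wedge E_{l'}$, and by the $j_{x_l}$. The classes $E_l\wedge E_{l'}$ have order $-2$.

Choose $a\in\g$ such that the vector field $v=\Eu-\xi_a$ vanishes at $y$. Let it act on $\g$ by the derivation $v-2$. Since $\xi_a$ acts trivially on $\HH^*$, the field $v$ acts by $2-d$ on classes of order $d$. It also acts on $H^2(\g_y)$, compatibly with restriction. For a cycle $z$ we have $\int_0^{x_l}\mathcal L_v\theta(z)=0$, because $\theta(z)$ is closed and $v$ vanishes at $0$ and $x_l$. So $v$ acts on $j_{x_l}$ by $4$, as on a class of order $-2$.

Consequently the restriction of a class of positive order lies in the span of the restrictions of the listed classes and the $E_l\wedge E_{l'}$. Apply Lemma \ref{inj} and take homogeneous components.
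\end{proof}

We have $H^0(Y,\cO)=M_m$. Put $Q_m=H^1(Y,\cO)$. The other spectral sequence of the double complex gives a $G_m$-equivariant exact sequence
\begin{equation}\label{five}
0\to H^1(\g,M_m)\to\HH^1\to Q_m^\g\xrightarrow{\ \tg\ }H^2(\g,M_m)\to\HH^2 .
\end{equation}
For $m=1$ it continues with $\to H^1(\g,Q_1)\xrightarrow{\tg}H^3(\g,M_1)\to\HH^3$. The transgression $\tg$ preserves order.

\subsection{The classes $\rho$ and $\kappa$}

Let $u,v$ be linear functions on $V^m$ whose common zeros form a $\g$-stable symplectic subspace of codimension $2$. Let $\Delta(u,v)$ be the class of the \v Cech cocycle $1/uv$ for the ordered cover $\{u\ne0\},\{v\ne0\}$. A linear change of $(u,v)$ divides it by the determinant. It is $\g$-invariant, because a Hamiltonian vector field acts on the conormal bundle with trace zero. We fix the sign of $\tg$ as follows:
\begin{equation}\label{tgdef}
\text{if }\ \xi_f(1/uv)=A_f+B_f,\ A_f\in M_m[u^{-1}],\ B_f\in M_m[v^{-1}],\ \text{ then }\tg\Delta(u,v)=[\delta A].
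\end{equation}
Here $\delta A(f,g)=\xi_fA_g-\xi_gA_f-A_{\{f,g\}}$.

The residue pairing identifies $Q_1$ with the graded dual of $\C[V]$, and $\Delta(q,p)$ with $\ev_0$. In particular, $H^1(\g)=\C\,\ev_0\oplus H^1(\fa)$ is the space of invariants of $\g$ in $Q_1^\Gamma=\g^\vee$.

\begin{defn}
Put $\rho=\tg\Delta(q,p)$ and $\kappa_1=\tg\Delta(q_1-q_2,p_1-p_2)$, and let
$$
\kappa(x_1,x_2)=\sum_{\gamma\in\Gamma}\kappa_1(x_1,\gamma x_2).
$$
Thus $\rho\in H^2(\g,\g)$ and $\kappa\in H^2(\g,S^2\g)$. Both have order $4$.
\end{defn}

\begin{lemma}\label{diag}
In $H^2(\g,\g)$ we have $\kappa(x,0)=|\Gamma|\rho$ and $\kappa(x,x)=-2\mu+\beta\rho$.
\end{lemma}

\begin{proof}
By naturality, $\kappa_1(x,0)=\rho$, and $\kappa_1(x,\gamma x)=\rho/(2-\Tr\gamma)$ for $\gamma\ne1$. It remains to show that $\kappa_1(x,x)=-2\mu$. Both sides are defined on all of $\po$. By Shapiro's lemma, a homogeneous class in $H^2(\po,\C[V])$ is determined by its evaluation in $H^2(\fb)$. So by \eqref{localH} and \eqref{cycles} it suffices to check that $\kappa_1(z_0)=-6$.

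Put $u=q_1-q_2$, $v=p_1-p_2$, $q_0=(q_1+q_2)/2$ and $p_0=(p_1+p_2)/2$. For cubic $f$ we have $\xi_f(1/uv)=-f_{pp}/u^2+f_{qq}/v^2$, with the derivatives taken at $(q_0,p_0)$. Thus we may take $A_{p^3}=-6p_0/u^2$, $A_{p^2q}=-2q_0/u^2$ and $A_{q^3}=A_{pq^2}=0$. Then
$$
\kappa_1(z_0)=-\xi_{q^3}A_{p^3}+3\xi_{pq^2}A_{p^2q}=-\Big(\frac{18q_0^2}{u^2}+\frac92\Big)+\Big(\frac{18q_0^2}{u^2}-\frac32\Big)=-6 .\qedhere
$$
\end{proof}

\begin{prop}\label{H2}
\textbf{a)} $H^1(\fa,S^m\fa)=0$ for $m\ge2$. In positive order, $H^1(\fa,\fa)$ and $H^1(\fa,M_n^{G_n}/\C)$ vanish.

\textbf{b)} In positive order, $H^2(\fa,S^m\fa)=0$ for $m\ge3$, and $H^2(\fa,S^2\fa)=\C\bar\kappa$. The space $H^2(\fa,\fa)$ is spanned in positive order by $\bar\mu$, $\bar\rho$ and the classes $\overline{\tg\tau}$, $\tau\wedge\bar E$ with $\tau\in H^1(\fa)$.
\end{prop}

\begin{proof}
By \eqref{five} and Lemma \ref{surj}, $H^1(\g,M_m)$ is spanned by $H^1(\g)$ and the classes $E_l$, which have order $0$. This gives a).

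For b) we find the invariants of $\g$ and $G_m$ in $Q_m$. This module is the second local cohomology of $V^m$ along $V^m\setminus Y$. It embeds into the sum of the local cohomologies at the generic points of the components. So a $G_m$-invariant element is determined by its components along $x_1=x_2$ and $x_1=0$.

Along $x_1=x_2$, filter the local cohomology by the order of the pole. The leading term of a $\g$-invariant element is an invariant rational section of $S^l\mathcal N\otimes\det\mathcal N$, where $\mathcal N$ is the normal bundle. The stabilizer of a generic point acts on $\mathcal N$ through all of $\sll$, so $l=0$. Since $\g$ is generically transitive on this subspace, the element is a constant multiple of $\Delta(q_1-q_2,p_1-p_2)$.

Along $x_1=0$, an invariant element is a $\g$-equivariant map from $\g$ to the rational functions of $x_2,\dots,x_m$ which vanishes in large degrees. Its image is killed by all $f\in\g$ of large degree. These are still transitive on $Y_{m-1}$, so the image consists of constants. Hence the map lies in $H^1(\g)$.

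Now apply \eqref{five} and Lemma \ref{surj}, and average over $G_m$. In positive order, $H^2(\g,S^m\g)$ is spanned by $H^2(\g)$ and the classes
$$
\sum_l\tau\wedge E_l,\qquad\sum_l\mu_l,\qquad\sum_l(\tg\tau)(x_l),\qquad\sum_{l\ne l'}\kappa(x_l,x_{l'}),
$$
where $\tau\in H^1(\g)$. Restricting to $\fa$ and projecting to $S^m\fa$ gives b).
\end{proof}

\subsection{The bracket with $\bar\kappa$}

\begin{prop}\label{bracket}
\textbf{a)} The classes $\bar\mu,\bar\rho,\bar\kappa$ are linearly independent.

\textbf{b)} For $\tau\in H^1(\fa)$ we have $[\bar\kappa,\tau]=\pm2|\Gamma|\,\overline{\tg\tau}$.

\textbf{c)} If $\omega\in H^2(\fa)$ is homogeneous and nonzero, then $[\bar\kappa,\omega]\ne0$.

\textbf{d)} If $\tau\in H^1(\fa)$ is homogeneous and nonzero, then $[\bar\kappa,\tau\wedge\bar E]\ne0$.
\end{prop}

\begin{proof}
Fix $x\in V\setminus0$. We use \eqref{five} for $m=1$, and we pull back cochains from $\fa$ to $\g$ along the projection.

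We first show that if $\chi\in H^i(\fa,\g^\vee)$, $i\le1$, is nonzero of positive order, then $\overline{\tg\chi}\ne0$. Otherwise $\tg\chi$ lies in the summand $H^{i+2}(\g)$ of $H^{i+2}(\g,\g)$. It vanishes in $\HH^{i+2}$, hence in $H^{i+2}(\g_x)$, hence is zero by Proposition \ref{stab}. So $\chi$ comes from $\HH^{i+1}$. But by Lemma \ref{surj} the map $H^{i+1}(\g,M_1)\to\HH^{i+1}$ is onto in positive order. So $\chi=0$, a contradiction. In particular $\bar\rho\ne0$.

Let $\omega\in H^{i+1}(\fa)$ be homogeneous, $i\le1$. Regarding one argument as the output, we get a class $\omega^\flat\in H^i(\fa,\g^\vee)$ of positive order. It is nonzero if $\omega$ is: for $i=1$, a primitive of $\omega^\flat$ is, up to sign, a primitive of $\omega$. By the definition of the Schouten bracket, $[\bar\kappa,\omega]$ is $\pm2$ times the projection of the cup product of $\kappa$ and $\omega^\flat$, contracted in the variable $x_2$.

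Expand in Taylor series at $x_2=0$. This maps the \v Cech complex of the cover $\{q_1\ne q_2\},\{p_1\ne p_2\}$ equivariantly to $\Hom(Q_1,\check C)$, where $\check C$ is the \v Cech complex of $V\setminus0$. The class $\Delta(q_1-q_2,p_1-p_2)$ goes to the identity of $Q_1$. So $\kappa_1$ becomes the Yoneda class of the extension
$$
0\to M_1\to\check C^0\to\check C^1\to Q_1\to0,
$$
and the product with this class is $\pm\tg$. Therefore $[\bar\kappa,\omega]=\pm2|\Gamma|\,\overline{\tg\omega^\flat}$. This proves b) and c).

The algebra map $P\to\C$, $f\mapsto f(x)$, induces a ring map $\res:H^*(\fa,P)\to H^*(\g_x)$. Transgressed classes in $H^2(\g,\g)$ vanish on $\g_x$. Also $\bar\kappa(x,x)=\kappa(x,x)-2\kappa(x,0)+\kappa(0,0)$. So Lemma \ref{diag} gives, modulo $H^*(\g)$,
$$
\res\bar E\equiv\ev_x,\qquad\res\bar\mu\equiv\mu_x,\qquad\res\bar\rho\equiv\res\overline{\tg\tau}\equiv0,\qquad\res\bar\kappa\equiv-2\mu_x .
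$$
Apply the differential $d_1$ of \eqref{subalg}, with $A=\g$. It is a derivation which kills $H^*(\g)$ and $\ev_x$, and $d_1\mu_x=\pm\eta\ne0$. Thus $\bar\kappa\neq0$ and $\bar\mu\notin\C\bar\rho$, which proves a).

Counting degrees gives $[\bar E,\bar\kappa]=\pm3\bar\kappa$. Hence
$$
[\bar\kappa,\tau\wedge\bar E]=\pm[\bar\kappa,\tau]\wedge\bar E\pm3\,\tau\wedge\bar\kappa ,
$$
and $d_1\res$ sends this class to $\pm6\,\tau\wedge\eta$. The functional $\tau$ depends only on a jet at the origin, so it is nonzero on every $I^N$. Now d) follows from Lemma \ref{coeffL}.
\end{proof}

\section{The class of the deformed double current algebra}

\subsection{Good lifts}

Let $\cA$ be either a filtered deformation of $U(\fa)$ or an algebra $\cB_{1,k,c}(n)$, and put $M=\gr\cA$. In the second case, a lift is a filtered linear map $T:\fa\to\cA$ inducing $f\mapsto\tilde f$.

\begin{defn}
A lift is \emph{good} if $[T_f,T_g]-T_{\{f,g\}}\in F_{i+j-6}+\C$ for all $f\in\fa_i$ and $g\in\fa_j$. The leading term of this difference is a cocycle of order $4$. Its class in $H^2(\fa,M/\C)$ is denoted by $\cl(\cA)$.
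\end{defn}

This class does not depend on the good lift. Indeed, take the leading term, modulo constants, of the difference of two good lifts. If its order is $1$, $2$ or $3$, it is a $1$-cocycle. It is exact by Proposition \ref{H2}a), and so is zero, because $M/\C$ lives in degrees $\ge2$. A difference of order $4$ changes our cocycle by a coboundary.

\subsection{Finite rank}

\begin{prop}\label{finite}
The algebra $\cB_{1,k,c}(n)$ has a good lift. Modulo constants, its class is
$$
\sum_l\mu(x_l)+\frac{\mathsf N(c)-\beta}2\sum_l\rho(x_l)+\frac{k(k+1)}2\sum_{l\ne l'}\kappa(x_l,x_{l'}).
$$
\end{prop}

\begin{proof}
Write $\sigma^{-1}[\sigma F,\sigma F']=\{F,F'\}+\psi_2(F,F')+\psi_4(F,F')+\cdots$, where $\psi_{2j}$ has order $2j$. For general $t$ the corresponding term is homogeneous of degree $j+1$ in $(t,k,c)$, and is divisible by $t$. So $\psi_{2j}$ has degree at most $j$ in $(k,c)$. At $k=c=0$ we have the Moyal product $\star$.

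We compute the terms linear in $(k,c)$. They are a sum of contributions of single reflections $s$, each of which can be computed for the cyclic group generated by $s$. Choose linear functions $u,v$ spanning the image of $1-s$, with $\{v,u\}=1$, $su=\zeta u$ and $sv=\zeta^{-1}v$. The only deformed relation is $[v,u]=1+\epsilon s$, where $\epsilon=-2c(s)$, and we work modulo $\epsilon^2$. There are two Dunkl homomorphisms to localizations of the undeformed algebra, each changing one generator:
$$
\iota_1(v)=v+\frac{\epsilon}{\zeta-1}\,u^{-1}s,\qquad\iota_2(u)=u+\frac{\epsilon\zeta}{\zeta-1}\,v^{-1}s .
$$
Put $h=uv$, and let $\Phi\in\C[[h^{-1}]]$ solve
$$
(\zeta-1)\Phi+\frac{\zeta+1}2\Phi'=\frac{\zeta}{(\zeta-1)h}.
$$
Thus $\Phi=-1/(D_sh)+O(h^{-2})$, where $D_s=2-\zeta-\zeta^{-1}$. Using $\Phi\star u=u(\Phi+\frac12\Phi')$, $u\star\Phi=u(\Phi-\frac12\Phi')$ and the analogous formulas for $v$, one checks on generators that $\iota_2-\iota_1=\epsilon[\Phi s,\cdot\,]_\star$.

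For an $s$-invariant polynomial $F$ write $\iota_1\sigma F=F+\epsilon A_Fs$ and $\iota_2\sigma F=F-\epsilon B_Fs$. Here $A_F\in M_n[u^{-1}]$, $B_F\in M_n[v^{-1}]$, and $A_F+B_F=[F,\Phi]_\star$. Let $A=A^{(2)}+A^{(4)}+\cdots$, where $A^{(d)}$ lowers degree by $d$, and similarly for $B$. Then
$$
A^{(2)}_F+B^{(2)}_F=0,\qquad A^{(4)}_F+B^{(4)}_F=-D_s^{-1}\{F,1/uv\}.
$$
In particular $A^{(2)}$ takes polynomial values. Since $\iota_1$ is a homomorphism, the contribution of $s$ to the commutator is
$$
\epsilon\big([F,A_{F'}]_\star-[F',A_F]_\star-A_{[F,F']_\star}\big).
$$
On $\fa$, its order $2$ part is $\epsilon\,\delta A^{(2)}$. By \eqref{tgdef}, its order $4$ part has class $2c(s)D_s^{-1}\tg\Delta(u,v)$.

Sum over $s$ and average over $G_n$. We get $\psi_2=\delta b$ on $\fa$, where $b$ is linear in $(k,c)$. So $f\mapsto\sigma(\tilde f-b(f))$ is a good lift. Its cocycle differs from $\psi_4$ by terms homogeneous of degree $2$ in $(k,c)$. For a reflection fixing $x_l=\gamma x_{l'}$ we have $D_s=4$ and $\tg\Delta(u,v)=2\kappa_1(x_l,\gamma x_{l'})$. Hence the class of $\cB_{1,k,c}(n)$ is a polynomial of degree at most $2$ in $(k,c)$, whose terms of degree at most $1$ are
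$$
\sum_l\mu(x_l)+\sum_{\gamma\ne1}\frac{2c_\gamma}{2-\Tr\gamma}\sum_l\rho(x_l)+\frac k2\sum_{l\ne l'}\kappa(x_l,x_{l'}).
$$
By Theorem \ref{losev}, this polynomial is a combination of $1$, $\mathsf N(c)$ and $k(k+1)$. These three functions have linearly independent $1$-jets at $k=c=0$, so the terms just found determine it.
\end{proof}

\subsection{Complex rank}

\begin{prop}\label{class}
For $t\ne0$ the algebra $\cD_{t,k,c,\nu}$ has a good lift. In the notation of \eqref{params},
$$
\cl(\cD_{t,k,c,\nu})=s_1\Big(\bar\mu-\frac\beta2\bar\rho\Big)+\frac{s_2}2\bar\rho+\frac{s_3}2\bar\kappa .
$$
\end{prop}

\begin{proof}
By homogeneity only even orders occur, and $\phi_{d,m}(t,k,c)=t^{d/2+m-1}\phi_{d,m}(1,k/t,c/t)$. So we may take $t=1$. By Lemma \ref{diag}, modulo constants the class $\sum_{l\ne l'}\kappa(x_l,x_{l'})$ is the image of
$$
\bar\kappa+2n|\Gamma|\bar\rho+2\bar\mu-\beta\bar\rho
$$
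under $P\to M_n^{G_n}$. Thus the class in Proposition \ref{finite} is the image of the asserted class at $\nu=n$.

It remains to interpolate. Cochains of a fixed order with values in $P/\C$ are the linear functionals on a subcomplex of $\Lambda^*\fa\otimes(P/\C)^\vee$, where $\vee$ is the graded dual. A functional with values in $\C[\nu]$ is exact if and only if it kills all cycles. Each cycle involves only finitely many degrees, so for large $n$ its value at $\nu=n$ can be computed in $M_n^{G_n}$.

By the proof of Proposition \ref{finite}, the order $2$ part of $\phi$ therefore kills all cycles. Removing it gives a good lift depending polynomially on $\nu$. At $\nu=n$ this lift maps to a good lift for $\cB_{1,k,c}(n)$. The same argument, applied to the difference between its cocycle and the asserted one, finishes the proof.
\end{proof}

Every triple $(s_1,s_2,s_3)$ with $s_3\ne0$ occurs, already with $c=0$. Indeed, take $t,k,-t-k$ to be the roots of $X^3-s_1X+s_3$, and solve for $\nu$.

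\section{The classification}

\subsection{Normal lifts}

Proposition \ref{H2} allows deformations of order less than $4$, which would come before $\bar\kappa$ in an induction on the order. To avoid this we change the grading.

\begin{defn}
A cochain of order $d$ with values in $S^m\fa$ has \emph{weight} $d-4(m-1)$. A lift is \emph{normal} if all components of $\phi$ have nonnegative weight.
\end{defn}

Thus $\bar\kappa$ has weight $0$. The shift $(2,-1)$ in the rules (J) and (C) raises weight by $6$.

\begin{lemma}\label{normal}
Every filtered deformation $\cA$ has a normal lift, which can be chosen good if $\cA$ has a good lift. For a normal lift, $\phi_{4,2}$ is a cocycle. If it is exact, then $\cA$ is linear. Conversely, if $\cA$ is linear, then $\phi_{4,2}$ is exact for every good lift.
\end{lemma}

\begin{proof}
Suppose that the components of order $<d$ have nonnegative weight. By (J), the components $\phi_{d,m}$ of negative weight are cocycles. They have $m\ge2$ and $(d,m)\ne(4,2)$, so they are exact by Proposition \ref{H2}. By (C) we can remove them without changing lower orders. Induction on $d$ gives a normal lift. If the initial lift is good, all changes have order $\ge4$, and it stays good. By (J) again, $\phi_{4,2}$ is a cocycle.

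If it is exact, the same induction works with the condition $m\le1$ in place of nonnegative weight. So $\cA$ is linear.

Finally, let $T$ be a lift with only components $m\le1$, and let $T'$ be a good lift. Suppose that the leading term $b$ of $T'-T$ has order at most $3$. Its components with $m\ge2$ are cocycles, so they vanish, by Proposition \ref{H2}a) and for degree reasons. The other components can be absorbed into $T$. So we may assume that $T'-T$ has order $\ge4$. Then $\phi'_{4,2}$ is exact by (C).
\end{proof}

\begin{lemma}\label{compare}
Let $\cA,\cA'$ have normal lifts with $[\phi_{4,2}]=[\phi'_{4,2}]\ne0$. Then the normal lift of $\cA$ can be chosen so that $\phi$ and $\phi'$ agree in weights $<4$. For such a choice, $\phi_{4,1}-\phi'_{4,1}$ is a cocycle whose class is killed by $[\bar\kappa,\cdot\,]$. If this class is zero, then $\cA$ and $\cA'$ are equivalent.
\end{lemma}

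\begin{proof}
The weight $0$ part of $\phi$ is $\pi=\sum_{m\ge1}\pi_m$, where $\pi_m=\phi_{4m-4,m}$. By (J), $[\pi,\pi]=0$. In particular $[\bar\kappa,\bar\kappa]=0$ in cohomology. If $\pi$ and $\pi'$ agree below $m$, then $\pi_m-\pi_m'$ is a cocycle. It is exact, by hypothesis for $m=2$ and by Proposition \ref{H2} for $m\ge3$. Changes of lift of weight $0$ preserve normality, so we can arrange that $\pi=\pi'$.

Suppose now that $\phi$ and $\phi'$ agree in weights $<w$, where $w\ge1$. Let $\omega=\sum_{m\ge0}\omega_m$ be their difference in weight $w$, where $\omega_m$ takes values in $S^m\fa$ and has order $w+4(m-1)$. By (J), $[\pi,\omega]=0$. So the first nonzero $\omega_m$ is a cocycle, and its class is killed by $[\bar\kappa,\cdot\,]$. By (C), a change of lift by $b$ of weight $w$ adds $\pm[\pi,b]$ to $\omega$ and does not affect lower weights. We use such changes to remove the $\omega_m$ in turn.

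\emph{The case $m=0$.} The cocycle $\omega_0$ is exact by Proposition \ref{bracket}c), so it can be removed. Note that scalar-valued $1$-cochains and $2$-cochains of $\fa$ have order at least $2$, hence weight at least $6$. So this change of lift is allowed, and $\omega_0=0$ when $w\le5$.

\emph{The case $m=1$.} Let $w\ne4$. By Propositions \ref{H2}b) and \ref{bracket}b), the class of $\omega_1$ is $[\bar\kappa,\tau]+\tau'\wedge\bar E$ for some homogeneous $\tau,\tau'\in H^1(\fa)$. Since $[\bar\kappa,[\bar\kappa,\tau]]=0$, Proposition \ref{bracket}d) gives $\tau'=0$. We remove $[\bar\kappa,\tau]$ by taking for $b$ a multiple of $\tau$. The remaining coboundary is removed by some $b$ with values in $\fa$. For $w=4$ we have $\omega_1=\phi_{4,1}-\phi'_{4,1}$, and it can be removed if its class is zero.

\emph{The case $m\ge2$.} The order of $\omega_m$ is at least $5$, so it is exact by Proposition \ref{H2}b).

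The orders of these changes tend to infinity. Induction on $w$ proves all the assertions.
\end{proof}

\subsection{Automorphisms}

To pass from equivalences to arbitrary filtered isomorphisms we need the following lemma.

\begin{lemma}\label{aut}
Every graded Poisson automorphism $g$ of $P$ is the composition of a scaling $f\mapsto a^{\deg f-2}f$ ($f\in\fa$, $a\in\C^\times$) with the action of an element of the normalizer of $\Gamma$ in $SL_2(\C)$.
\end{lemma}

\begin{proof}
The linear part $g_1$ of $g$ is an automorphism of $\fa$. The first nonlinear term of $g_1^{-1}g$ is a $1$-cocycle of order $0$ with values in some $S^m\fa$, $m\ge2$. By Proposition \ref{H2}a) it is the coboundary of an element of degree $2$, hence zero. So $g=g_1$.

Below, products are taken in $\C[V]$. Homogeneous polynomials of the same positive degree which Poisson commute are proportional. So for $f\in\fa_i$, the element $g(f^n)$ is proportional to $g(f)^n$. The ratio is a regular function on $\mathbb P(\fa_i)$, hence constant. By polarization, $g$ respects products of elements of equal degree, up to a scalar. Apply this to $(fh)^{ij}=(f^j)^i(h^i)^j$, where $h\in\fa_j$. We get $g(fh)=z_{ij}\,g(f)g(h)$, and $z_{ij}=z_{ji}\ne0$ is again constant.

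We consider only degrees which occur in $\fa$. For large $n$ the differentials of the elements of $\fa_n$ generically span the cotangent space. So applying $g$ to the Leibniz rule for $\{fh,\fa_n\}$ gives
\begin{equation}\label{zij}
(z_{ij}-z_{i,j+n-2})\,f\,dh+(z_{ij}-z_{i+n-2,j})\,h\,df=0\qquad(f\in\fa_i,\ h\in\fa_j).
\end{equation}
If $j$ is large, we can choose $\{f,h\}\ne0$, so $z_{ij}=z_{i+n-2,j}$ for all large $n$. Thus $z_{ij}$ is independent of $i$ for large $j$. By symmetry it equals a constant $z$ whenever one index is large. Then \eqref{zij} gives $z_{ij}=z$ in all cases.

So $zg$ extends to a graded ring automorphism of $\g$. The corresponding automorphism of $(V\setminus0)/\Gamma$ lifts to the universal cover $V\setminus0$. The lift commutes with dilations, so it is a linear map normalizing $\Gamma$. Since $g$ preserves the bracket, $z$ is the determinant of this map. The lemma follows.
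\end{proof}

\subsection{The main theorem}

\begin{thm}\label{main}
Let $\Gamma\subset SL_2(\C)$ be a nontrivial finite subgroup.

\textbf{a)} A filtered deformation of $U(\fa)$ is nonlinear if and only if it is equivalent to an algebra $\cD_{t,k,c,\nu}(\Gamma)$ with $tk(t+k)\ne0$.

\textbf{b)} The triple $(s_1,s_2,s_3)$ of \eqref{params} defines a bijection from the set of equivalence classes of nonlinear deformations to $\C\times\C\times\C^\times$.

\textbf{c)} Two nonlinear deformations are isomorphic as filtered algebras if and only if $(s_1',s_2',s_3')=(z^2s_1,z^2s_2,z^3s_3)$ for some $z\in\C^\times$.
\end{thm}

\begin{proof}
By Proposition \ref{class} and Lemma \ref{normal}, a DDCA with $s_3\ne0$ is nonlinear. It has a good normal lift, for which $[\phi_{4,2}]=\frac12s_3\bar\kappa$.

Let $\cA$ be any nonlinear deformation. By Lemma \ref{normal} and Proposition \ref{H2}, it has a normal lift with $[\phi_{4,2}]=\frac12s_3\bar\kappa$ for some $s_3\ne0$. Let $\cD$ be a DDCA with this value of $s_3$, equipped with a good normal lift. By Lemma \ref{compare} we can match the two cochains in weights $<4$. This covers all components with $m\ge1$ and $d<4$, so the lift of $\cA$ becomes good. The lemma then says that $\cl(\cA)-\cl(\cD)$ lies in
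$$
\mathcal Z=\{\omega\in H^2(\fa,\fa)\text{ of order }4:\ [\bar\kappa,\omega]=0\},
$$
and that $\cA$ is equivalent to $\cD$ if $\cl(\cA)=\cl(\cD)$.

Take for $\cA$ another DDCA with the same $s_3$. Since $s_1$ and $s_2$ are arbitrary, we find that $\bar\mu,\bar\rho\in\mathcal Z$. The classes $\overline{\tg\tau}$, $\tau\in H^1(\fa)$, have order at least $6$. So Propositions \ref{H2}b) and \ref{bracket}d) give $\mathcal Z=\C\bar\mu\oplus\C\bar\rho$. Hence for any nonlinear $\cA$ we can choose $\cD$ with $\cl(\cD)=\cl(\cA)$. This proves a). Part b) follows, because $\cl$ is an invariant of equivalence and $\bar\mu,\bar\rho,\bar\kappa$ are linearly independent.

A filtered isomorphism induces a graded Poisson automorphism of $P$, which carries one class to the other. Conversely, we may twist the identification $\gr\cA\cong P$ by any such automorphism. The normalizer of $\Gamma$ in $SL_2(\C)$ fixes $\bar\mu,\bar\rho,\bar\kappa$ by construction. A scaling multiplies $\phi_{d,m}$ by $z^{d/2+m-1}$, where $z=a^{\pm2}$. So c) follows from b) and Lemma \ref{aut}.
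\end{proof}

\begin{rem}
Let $\Gamma=\mathbb Z/2$ and $t=1$. Then $s_2=(c+\frac12)^2+4k(k+1)\nu$. The three parameters found by computer in \cite[Section 5.2]{EKR} are, in our notation, $s_2-4s_1$, $s_2-9s_1$ and $s_3$. This gives an independent check of Proposition \ref{class}.
\end{rem}

\begin{rem}\label{exotic}
It is not true that every filtered deformation is a DDCA. Let $\Gamma$ be the diagonal cyclic group of order at least $4$. The coefficient $\tau$ of $p^2q^2$ is a character of $\fa$. Since $[\bar E,\tau]$ is proportional to $\tau$, the formula $\{\,,\}+\tau\wedge\bar E$ defines a Lie bracket on $\fa$. Its enveloping algebra is a filtered deformation of $U(\fa)$. The order $2$ term $\tau\wedge\bar E$ is not exact, by Proposition \ref{bracket}d). So this deformation has no good lift, and is not equivalent to any DDCA.
\end{rem}

\subsection{Triality and the loss of parameters}

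\begin{cor}
Let $\Gamma\ne1$ and $tk(t+k)\ne0$.

\textbf{a)} The algebra $\cD_{t,k,c,\nu}(\Gamma)$ is equivalent to $\cD_{t,k,0,\nu'}(\Gamma)$, where
$$
\nu'=\nu+\frac{2}{|\Gamma|\,k(t+k)}\sum_{\gamma\ne1}\frac{c_\gamma(t+c_{\gamma^{-1}})}{2-\Tr\gamma}.
$$

\textbf{b)} If $(t',k',-t'-k')$ is a permutation of $(t,k,-t-k)$, then $\cD_{t,k,c,\nu}(\Gamma)$ is equivalent to $\cD_{t',k',c',\,t'\nu/t}(\Gamma)$, where $c'_\gamma=c_\gamma+(t-t')/2$.

\textbf{c)} For every $n\ge1$, every nonlinear filtered deformation of $U(\fa)$ maps onto a spherical symplectic reflection algebra of $S_n\ltimes\Gamma^n$.
\end{cor}

\begin{proof}
In a) and b) the triples \eqref{params} coincide. For c), note that $s_2$ is a nonconstant polynomial in $c$. So any triple with $s_3\ne0$ is attained with $\nu=n$.
\end{proof}

\appendix
\section{Appendix: Polynomiality of the structure constants}

We recall, for general $\Gamma$, the argument which \cite[Appendix A]{EKR} attributes to Schedler. Let $w$ be a word in the letters $q_1,p_1,\dots,q_l,p_l$ in which every index occurs. Let $\Sigma(w)$ be the sum of the elements $\be w\be$ over all substitutions of distinct numbers from $\{1,\dots,n\}$ for the indices. Every product of elements $\sigma(\tilde f)$ is a combination of such sums with constant coefficients. We show that $\Sigma(w)$ is a combination of symmetrized monomials in the $\sigma(\tilde f)$, with coefficients polynomial in $t,k,c,n$. We use induction on the length of $w$, and then on $l$.

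Exchanging two adjacent letters produces shorter words, possibly with a reflection inserted. Move the reflection to the right and absorb it into $\be$. This introduces at most one new index. An index which no longer occurs contributes a factor linear in $n$. So, modulo shorter words, $\Sigma(w)$ depends only on the commutative image of $w$.

We may average this image over $\Gamma^l$. It becomes a combination of products $f_1(x_1)\cdots f_l(x_l)$ with $f_i\in\fa$. The corresponding sum differs from the symmetrized product of $\sigma(\tilde f_1),\dots,\sigma(\tilde f_l)$ by sums with fewer indices or shorter words. This completes the induction, which is valid for every $n$.

\end{document}
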